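\documentclass[nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Exact GHZ, W and generic three-qubit states in the Bethe-Heitler process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent numerical search found about two thousand configurations in which the final state of $\ell+p\to\ell+p+\gamma$ approximates a Greenberger-Horne-Zeilinger (GHZ) or W state with fidelity above 99\%. We prove that the tree-level Bethe-Heitler amplitude produces both states exactly, and in continuous families. With the physical electron (muon) mass, this happens at every beam momentum above 1.1 keV (47 MeV). For a massless lepton we determine all GHZ configurations in closed form, and give an explicit curve of W states that covers all energies. We also show that, for a massless lepton at fixed energy, almost every pure three-qubit state is produced exactly up to local unitary transformations.
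\end{abstract}

\maketitle

{\it Introduction}---Bremsstrahlung in the field of a nucleus was calculated in Dirac's theory by Bethe and Heitler (BH) more than ninety years ago \cite{BH}. On a proton target the reaction is now measured routinely, because it shares its final state with deeply virtual Compton scattering \cite{Ji}. Each outgoing particle has two spin states. At fixed momenta the reaction therefore converts two unentangled qubits into a three-qubit state, and one may ask which states can be made in this way.

Tripartite entanglement has been studied in particle decays \cite{Sakurai,Banacki} and in two-body scattering with an entangled spectator \cite{Chowdhury}. For the BH process, Cao, Guo, Hatta and Schoenleber \cite{CGHS} identified several entangling mechanisms and searched numerically below $\sqrt s=5$ GeV. They found 949 GHZ and 1255 W states with fidelity above 99\%, and described them as well isolated in phase space. Subsequently, Cao and Petriello \cite{CP} showed that a nearly perfect GHZ state appears close to a radiation zero of $e^+e^-\to\tau^+\tau^-\gamma$. These works leave open whether the fidelity can reach one, where it does so, and what other states are accessible.

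In this paper we address these questions analytically, for the same amplitude as in \cite{CGHS}. We first prove that exact GHZ and W states exist for any nonzero lepton mass, at all energies above a small threshold. We then pass to a massless lepton, for which we classify the GHZ states completely and construct W states in closed form. Finally, we show that the process reaches almost every three-qubit state.

{\it Three-qubit entanglement}---We call two pure states equivalent if, after normalization, they differ by a local unitary transformation. A state is {\it produced exactly} if the final state is equivalent to it for some product of pure initial spin states and some momenta at which the amplitude is nonsingular. A state is genuinely tripartite if none of its qubits factorizes. The standard examples are the GHZ state $\ket{000}+\ket{111}$ \cite{GHZ} and the W state $\ket{100}+\ket{010}+\ket{001}$ \cite{Dur}.

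Every pure state is equivalent to \cite{Acin}
\begin{equation}
\lambda_0\ket{000}+\lambda_1\ket{100}+\lambda_2\ket{101}+\lambda_3\ket{110}+\lambda_4\ket{111},
\label{acin}
\end{equation}
with $\lambda_1$ complex and the other coefficients nonnegative. One reads off from (\ref{acin}) that the GHZ state is the only one whose three one-qubit density matrices are maximally mixed.

We will meet limits in which the final state lies in the subspace ${\cal N}\cong\mathbb R^{12}$ of vectors
\begin{equation}
\ket{00}X+\ket{01}Y+\ket{10}Z,\qquad X,Y,Z\in\mathbb C^2.
\label{N}
\end{equation}
With $Y\wedge Z=Y_1Z_2-Y_2Z_1$, a nonzero vector of this form is a GHZ or a W state if, respectively,
\begin{align}
&X=0,\quad \langle Y,Z\rangle=0,\quad |Y|=|Z|,\label{cG}\\
&Y\wedge Z=0,\quad\langle X,Y\rangle=0,\quad |X|=|Y|=|Z|.\label{cW}
\end{align}
The following lemma, proved in Sec.~I of the Supplemental Materials (SM), turns such a limit into an exact statement.

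{\bf Lemma.} {\it Let $\psi_*\in{\cal N}$ be genuinely tripartite and let $D\subset\mathbb R^{12}$ be a closed ball. Let $F_0:D\to{\cal N}$ be continuous and take the value $\psi_*$ only at the center, with nonzero Brouwer degree. If a continuous $F:D\to\mathbb C^8$ is uniformly close enough to $F_0$, and $\psi$ is close enough to $\psi_*$, then $F$ takes a value equivalent to $\psi$.}

The degree condition holds in particular for a local diffeomorphism. The perturbed map $F$ need not stay in ${\cal N}$.

{\it Entanglement in the BH process}---We consider $\ell(k)+p(p)\to\ell(k')+p(p')+\gamma(q)$ at tree level, with emission from the lepton line only. The masses are $m$ and $m_p$, and we write $\Delta=p'-p$ and $Q^2=-\Delta^2=-t$. Up to a spin-independent factor, the amplitude is
\begin{equation}
{\cal M}=\bar u'\left[\frac{2k'\!\cdot\epsilon\,\slashed J+\slashed\epsilon\slashed q\slashed J}{2k'\cdot q}-\frac{2k\cdot\epsilon\,\slashed J-\slashed J\slashed q\slashed\epsilon}{2k\cdot q}\right]u ,
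\label{amp}
\end{equation}
where $\epsilon$ is the conjugated photon polarization and $J$ is the proton current.

In the Breit frame, $p,p'=(E,0,0,\mp Q/2)$. Quantizing both proton spins along $-z$, one has \cite{Sachs}
\begin{equation}
J^\mu=QG_M\,(g,\,i\sigma_y,\,i\sigma_x,\,0),\qquad g=\frac{2m_pG_E}{QG_M}.
\label{J}
\end{equation}
We assume that the Sachs form factors are continuous, with $G_E(0)=1$, $G_M(0)=\mu_p$ and $G_M\neq0$. No parametrization is needed. At fixed momenta a Lorentz transformation rotates each spin separately, so we may work in any frame.

For $m=0$, represent $k$ in the Breit frame by a spinor $\xi=(u,v)$, with $k^0+\vec k\cdot\vec\sigma=2\xi\xi^\dagger$, and $k'$ likewise by $\xi'$. Define
\begin{equation}
A=A(\xi)=\begin{pmatrix}guv&-v^2\\u^2&guv\end{pmatrix},\quad B=A(\xi'),
\label{A}
\end{equation}
and $\tilde A=\sigma_yA^*\sigma_y$. Let the initial lepton be $a\ket++b\ket-$ and the initial proton spinor be $\chi$. Up to local phases, the final state is $\sum_{h\lambda}\ket{h_\ell\lambda_\gamma}\psi_{h\lambda}$, with proton spinors
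\begin{equation}
\begin{aligned}
\psi_{++}&=aA\chi,&\psi_{+-}&=a\tilde B\chi,\\
\psi_{-+}&=bB\chi,&\psi_{--}&=b\tilde A\chi.
\end{aligned}
\label{state}
\end{equation}
This follows from standard helicity methods \cite{Berends,Dixon}, see SM Sec.~II. BH spin amplitudes in other bases can be found in \cite{Galynsky,Yu}.

{\it GHZ and W states at finite lepton mass}---Let $k_{\rm lab}$ be the beam momentum on a fixed target. Our first result is the following.

(i) {\it Let $m>0$ and $k_{\rm lab}\ge\sqrt2\,\mu_pm^2/m_p$. For every sufficiently small $Q>0$, the GHZ and W states are produced exactly. So are all states in a neighborhood of each.}

The bound is 1.1 keV for electrons and 47 MeV for muons. Since $Q$ varies over an interval, there is a continuum of solutions at each energy.

At small $Q$ the lepton feels mainly the Coulomb field and radiates as a classical dipole. There is no dipole radiation along the field direction. Near this zero three small amplitudes compete: the remaining dipole radiation, scattering off the proton magnetic moment, and radiation from the lepton spin. The idea that a planar radiation zero \cite{HS} exposes entangled subleading amplitudes is due to \cite{CP}. Here these amplitudes can be tuned exactly.

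In the rest frame of the incoming lepton, let $\sin\alpha$ be the component of the proton velocity perpendicular to the photon. Any value $0<\tan\alpha<k_{\rm lab}/m$ is allowed. In SM Sec.~III we obtain, for linear photon polarizations and suitable spin axes,
\begin{equation}
\frac{\cal M}{2\mu_pQ}\ \xrightarrow{\,Q\to0\,}\ \sum_{j=1,2}\epsilon_j\left(c_j+ih_j\sigma^p_j+il_j\sigma^\ell_j\right),
\label{limit}
\end{equation}
where
\begin{equation}
h=(\cos\alpha,1),\quad l=R\tan\alpha\,(\sin\alpha,1),\quad R=\frac{m_p}{\mu_pm}.
\end{equation}
The real numbers $c_{1,2}$ measure the displacement from the zero and can be chosen freely.

No term in (\ref{limit}) flips both spins, so the final state has the form (\ref{N}) with the photon as the third qubit. For each initial spinor write $\sigma_j\chi=n_j\chi+e_j\chi^\perp$. Absorbing a phase into $\chi^\perp$, we have
\begin{equation}
\begin{gathered}
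X_j=c_j+i(h_jn^p_j+l_jn^\ell_j),\\
Y_j=h_je^p_j,\qquad Z_j=l_je^\ell_j .
\end{gathered}
\label{XYZ}
\end{equation}

For the GHZ state, take both spins in the $(2,3)$ plane, so that $(n_1,n_2)=(0,\sin\theta)$ and $(e_1,e_2)=(1,i\cos\theta)$. Choose $\alpha$ such that $|h|=|l|$, that is,
\begin{equation}
1+\cos^2\alpha=R^2\tan^2\alpha\,(1+\sin^2\alpha).
\end{equation}
This has a unique root. It obeys $\tan\alpha<\sqrt2/R$ and is therefore allowed. At the root, $S^2\equiv h_2^2-l_1^2=l_2^2-h_1^2$ is positive, because $h_2>h_1$ and $l_2>l_1$. We can thus set $c_j=0$ and
\begin{equation}
h_2e^{i\theta_p}=l_1+iS,\qquad l_2e^{i\theta_\ell}=-h_1-iS .
\label{solG}
\end{equation}
Then $X=0$, $Y=(h_1,il_1)$ and $Z=(l_1,-ih_1)$, which satisfy (\ref{cG}).

For the W state, exchange the roles of the spin axes 1 and 2. With $C=\sin\alpha\cos\alpha$, set
\begin{equation}
\tan\alpha=\frac1R,\quad\theta_\ell=\alpha=\frac\pi2-\theta_p,\quad c=(0,-C).
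\label{solW}
\end{equation}
Then $X=(i,-C)$ and $Y=Z=(iC,1)$, which satisfy (\ref{cW}).

It remains to go from $Q=0$ to $Q>0$. The solution sets of (\ref{cG}) and (\ref{cW}) are each a single orbit of the group generated by photon unitaries, overall rescaling, and the phases of $Y$ and $Z$. In SM Sec.~IV we check that their seven and six real equations have full rank with respect to the physical parameters. The physical and group parameters together therefore map submersively onto ${\cal N}$. On a suitable twelve-dimensional slice this map is a local diffeomorphism $F_0$. The convergence in (\ref{limit}) is uniform, so the Lemma proves (i).

{\it All GHZ states for a massless lepton}---For $m=0$ the problem can be solved at any $Q$. Orient the Breit frame so that $k=k_T(\cosh\eta,1,0,\sinh\eta)$, and let $k_T'$, $\eta'$ and $\phi$ be the transverse momentum, rapidity and azimuth of $k'$. Write $\eta=\Sigma+\delta$ and $\eta'=\Sigma-\delta$.

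(ii) {\it For $m=0$ the final state is a GHZ state if and only if}
\begin{equation}
\vec k'_T=-\vec k_T\neq0,\qquad\cosh(\eta+\eta')=g^2,
\label{ghzkin}
\end{equation}
{\it and, up to a phase, $\chi=(\cos\vartheta,\sin\vartheta)$ with}
\begin{equation}
\tan2\vartheta=-\frac{g\sinh\Sigma}{\sinh\delta},\qquad\left|\frac ab\right|=\frac{|\tilde A\chi|}{|A\chi|}.
\label{ghzpol}
\end{equation}
{\it At given $t$, such configurations exist if and only if $4m_p^2G_E^2>|t|G_M^2$. They occur at every $s>m_p^2$.}

To derive (\ref{ghzkin}), take $a,b>0$ and $|\chi|=1$. From (\ref{state}),
\begin{equation}
\begin{gathered}
\langle\psi_{--},\psi_{++}\rangle=ab\det A,\\
\langle\psi_{+-},\psi_{-+}\rangle=ab\det B,\\
\langle\psi_{-+},\psi_{++}\rangle+\langle\psi_{--},\psi_{+-}\rangle=ab\,{\rm tr}\,B^\dagger A .
\end{gathered}
\label{gram}
\end{equation}
In a GHZ state, the lepton-photon density matrix is
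\begin{equation}
\rho_{\ell\gamma}=\tfrac14\left(1+\vec n\cdot\vec\sigma\otimes\vec n'\cdot\vec\sigma\right)
\label{rho}
\end{equation}
for two unit vectors $\vec n,\vec n'$. Hence the first two lines of (\ref{gram}) have equal moduli and the third vanishes.

Since $|\det A|=(1+g^2)k_T^2/4$, the first condition gives $k_T=k_T'$. If both vanish, the second makes $k$ and $k'$ antiparallel along $z$. The photon is then collinear with one of them, which is singular. Otherwise the second condition reads
\begin{equation}
g^2+\cosh(\eta+\eta'+i\phi)=0 .
\end{equation}
The case $\eta'=-\eta$ is excluded, as it gives $q^0=0$. Therefore $\phi=\pi$ and $\cosh2\Sigma=g^2>1$. In SM Sec.~V we show that (\ref{ghzpol}) is then necessary and sufficient.

Momentum conservation is now easy to solve. The conditions $q^0>0$ and $Q>0$ require $\Sigma,\delta>0$. In terms of the photon rapidity $y$, which is arbitrary, $q=2k_T(\cosh y,1,0,\sinh y)$ and
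\begin{equation}
\sinh\delta=\frac{\cosh y}{\sinh\Sigma},\qquad k_T=\frac{Q\sinh\Sigma}{2\cosh(y-\Sigma)} .
\end{equation}
These points are nonsingular: $\cosh y>\sinh\Sigma\sinh(y-\Sigma)$ implies $\eta\ne y$.

The GHZ kinematics thus form a two-dimensional surface with coordinates $(Q,y)$. As $y$ runs over the real line, $s-m_p^2=2Ek^0+Qk_z$ takes every value between $Q(E+Q/2)$ and $e^{2\Sigma}Q(E+Q/2)$. For $Q\to0$ we have $e^{2\Sigma}\propto Q^{-2}$, so this interval exhausts all energies. This proves (ii).

A simple example is $g=\sqrt3$, $y=0$. In units of $k_T=Q/\sqrt8$, the momenta are $k=(3,1,0,\sqrt8)$, $k'=(1,-1,0,0)$ and $q=(2,2,0,0)$. A transversely polarized lepton, $a=b$, and $\chi\propto(\sqrt3,-1)$ give
\begin{equation}
\psi_{\pm\pm}=\big(3\mp\sqrt2,\ \sqrt3(1\pm\sqrt2)\big),\quad\psi_{\pm\mp}=(1,-\sqrt3).
\end{equation}
One checks directly that all three qubits are maximally mixed. With $G_M\approx\mu_pG_E$, this point has $Q\approx0.39$ GeV and $k_{\rm lab}\approx0.5$ GeV, and no particle is soft or collinear. In the same approximation, the threshold in (ii) is $|t|\approx0.45$ GeV$^2$.

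{\it W states in closed form}---For $0<x<1$, let
\begin{equation}
\begin{gathered}
\frac1{g^2}=\frac{x}{4(1-x)}+\frac{x(4-x)}{4+x-x^2},\\
\varrho=\frac{2x^{3/2}\sqrt{5-x}}{4-3x}.
\end{gathered}
\label{gx}
\end{equation}
The first equation fixes $x$ in terms of $Q$.

(iii) {\it For $m=0$ and $\varrho\le1$, the W state is produced exactly at a configuration with $k_z'=0$ and}
\begin{equation}
\begin{gathered}
Q=k_z\big(1\pm\sqrt{1-\varrho}\big),\qquad2k\cdot k'=\varrho k_z^2,\\
\frac{k_T^2}{x(4-x)}=\frac{k_T'^2}{x^2}=\frac{k_z^2}{(4-3x)(1+g^2)},
\end{gathered}
\label{wkin}
\end{equation}
{\it for either sign. If $g$ falls to 1 at some $Q$, as it does for the proton, the two branches join into a curve that covers every $s>m_p^2$.}

The proof, including the construction of the initial spins, is in SM Sec.~VI. At the points (ii) and (iii) the amplitude is smooth in $m$, so a small lepton mass lowers the fidelity only at ${\cal O}(m^2)$.

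{\it Almost every state}---We order the qubits in (\ref{acin}) as lepton, photon, proton.

(iv) {\it Let $m=0$ and $s>m_p^2$, and assume $G_E\neq0$ at $Q_{\max}=(s-m_p^2)/\sqrt s$. Every genuinely tripartite state that has a form (\ref{acin}) with $\lambda_1\ne0$ is produced exactly at this energy. For each such state, the same holds for all sufficiently small $m>0$.}

The excluded states have measure zero. In particular, for $m=0$ every pure three-qubit state can be approached with fidelity arbitrarily close to one.

The proof uses the region where the proton scatters backward and the photon takes almost all the lepton energy. We polarize the beams so that the leading amplitude cancels. For small $\varepsilon>0$, set
\begin{equation}
\begin{gathered}
\xi=\sqrt\Lambda\,(1,\varepsilon w_1^*),\qquad\xi'=\varepsilon\sqrt\Lambda\,(\hat u,\hat v),\\
(a,b)=(\varepsilon^2\hat a,1),\qquad\chi=(1,\ \varepsilon gw_1-\varepsilon^2w_2),
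\end{gathered}
\end{equation}
with $\hat a>0$ and complex $w_1,w_2,\hat u,\hat v$.

These spinors define physical momenta. Conservation of energy and transverse momentum gives $q^0$ and $\vec q_T$, with $q^0>q_T$ for small $\varepsilon$. We choose $q_z<0$ and put $Q=k_z-k_z'-q_z$. The scale $\Lambda$ is then fixed by $s-m_p^2=2Ek^0+Qk_z$, whose right side increases with $\Lambda$. As $\varepsilon\to0$, one finds $Q\to Q_{\max}$. For $\hat u\ne0$ the photon is collinear with neither lepton.

Inserting the spinors in (\ref{state}) and dividing by $\varepsilon^2\Lambda$, we find in the limit $\varepsilon\to0$
\begin{equation}
\begin{aligned}
\psi_{++}&=(0,\hat a),&\psi_{+-}&=0,\\
\psi_{-+}&=(g\hat u\hat v,\ \hat u^2),&\psi_{--}&=\big(w_2,\ (1+g^2)w_1^2\big).
\end{aligned}
\label{corner}
\end{equation}
This is precisely the canonical form (\ref{acin}), with
\begin{equation}
\begin{gathered}
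\lambda_0=\hat a,\quad\lambda_1=\hat u^2,\quad\lambda_2=g\hat u\hat v,\\
\lambda_3=(1+g^2)w_1^2,\quad\lambda_4=w_2 .
\end{gathered}
\label{dict}
\end{equation}
A genuinely tripartite state has $\lambda_0>0$. For $g\lambda_1\neq0$, equations (\ref{dict}) can thus be solved.

To apply the Lemma, let ${\cal N}$ be the subspace $\psi_{+-}=0$. Let $F_0$ be (\ref{corner}) followed by a proton spin rotation $V\in{\rm SU}(2)$, which gives twelve real parameters. The map $(\hat a,V)\mapsto\psi_{++}$ is a local diffeomorphism. The other two components are holomorphic in $(\hat u,\hat v)$ and $(w_1,w_2)$, with isolated preimages. The degree of $F_0$ is the product of three nonzero degrees. The Lemma then gives an exact solution for every small $\varepsilon>0$.

Finally, fix such an $\varepsilon$. The momenta used form a compact nonsingular set. For small $m$, we restore energy conservation by rescaling the center-of-mass three-momenta. This changes the final state by a uniformly small amount, so the Lemma still applies. This proves (iv).

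{\it Conclusions}---We have shown that the BH process produces GHZ and W states with unit fidelity, and that the solutions come in continuous families rather than in a finite list. For a massless lepton the GHZ states are classified by (\ref{ghzkin}) and (\ref{ghzpol}), with a sharp threshold set by $G_E/G_M$. The same process reaches almost every class of three-qubit entanglement at a single beam energy.

All of these statements refer to the tree-level BH amplitude, sharp momenta and pure initial spins. Emission from the proton and radiative corrections are not included. The constructions (i) and (iv) are existence proofs in regions of suppressed rate: (i) needs $Qk_{\rm lab}\ll m^2$ for a relativistic beam, and the rate in (iv) is a fraction ${\cal O}(\varepsilon^4)$ of the unpolarized one. The closed forms (ii) and (iii) include points at ordinary hadronic scales and are better candidates for experiment.

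We have not bounded how small $m$ must be in (iv), so that result is not established for the physical electron mass. We have also not determined which of the remaining states with $\lambda_1=0$ are produced exactly.

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Materials}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Proof of the Lemma}

We use the following properties of the Brouwer degree \cite{Lloyd}. It is invariant under homotopies that have no zeros on the boundary. It is multiplicative for product maps. It is positive at an isolated zero of a holomorphic map $\mathbb C^n\to\mathbb C^n$. A map of nonzero degree has a zero.

Write $\psi_*$ as in (\ref{N}). For $z=(z_1,z_2)\in\mathbb C^2$, define the local unitary
\begin{equation}
{\cal U}(z)=u(z_1)\otimes u(z_2)\otimes1,\qquad u(z_j)=\frac1{\sqrt{1+|z_j|^2}}\begin{pmatrix}1&-z_j^*\\z_j&1\end{pmatrix}.
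\end{equation}
The $\ket{11}$ component of ${\cal U}(z)\psi_*$ is a positive function times
\begin{equation}
f(z)=z_1z_2X+z_1Y+z_2Z .
\end{equation}
The zero of $f$ at the origin is isolated. This is clear if $Y\wedge Z\ne0$. If $Y\wedge Z=0$, genuine tripartite entanglement requires $Y,Z\neq0$ and $X\wedge Y\neq0$. Then $f=0$ implies $z_1z_2=0$ and $z_1Y+z_2Z=0$, so $z=0$. Hence $f$ has positive degree on a small ball $D'$.

Consider the map
\begin{equation}
H(x,z)=F_0(x)-{\cal U}(z)\psi_*\ \in\ {\cal N}\oplus\mathbb C^2,\qquad(x,z)\in D\times D' .
\end{equation}
Its second component vanishes only at $z=0$, and its first component then vanishes only at the center of $D$. This remains true if $z$ is replaced by $\lambda z$, $0\le\lambda\le1$, in the first component. At $\lambda=0$ we have a product map, so $\deg H=\deg F_0\,\deg f\ne0$.

Let $\gamma_0>0$ be the minimum of $|H|$ on the boundary. If $\sup|F-F_0|+|\psi-\psi_*|<\gamma_0$, then $F(x)-{\cal U}(z)\psi$ has the same degree as $H$. It therefore has a zero, which is the assertion.

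\section{Helicity amplitudes for a massless lepton}

In spinor-helicity notation \cite{Dixon}, with reference momentum $r$,
\begin{equation}
\slashed\epsilon^+=\frac{\sqrt2}{\langle rq\rangle}\big(|q]\langle r|+|r\rangle[q|\big),\qquad
\slashed\epsilon^-=-\frac{\sqrt2}{[rq]}\big(|q\rangle[r|+|r]\langle q|\big).
\end{equation}
We take $r=k$ when the lepton and photon helicities agree, and $r=k'$ otherwise. One diagram then vanishes. In the other we use $k'+q=k-\Delta$ or $k-q=k'+\Delta$, together with $J\cdot\Delta=0$. With $d=\langle kq\rangle\langle qk'\rangle/\sqrt2$, the result is
\begin{equation}
{\cal M}_{++}=-\frac{\langle k|\slashed\Delta\slashed J|k\rangle}{d},\quad
{\cal M}_{-+}=-\frac{\langle k'|\slashed\Delta\slashed J|k'\rangle}{d},\quad
{\cal M}_{+-}=\frac{[k'|\slashed\Delta\slashed J|k']}{d^*},\quad
{\cal M}_{--}=\frac{[k|\slashed\Delta\slashed J|k]}{d^*}.
\end{equation}
The coefficients of $J^\mu$ in ${\cal M}_{--}$ and ${\cal M}_{+-}$ are the complex conjugates of those in ${\cal M}_{++}$ and ${\cal M}_{-+}$, respectively.

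In the Breit frame, up to a constant and with $J_\pm=J^x\pm iJ^y$,
\begin{equation}
\langle k|\slashed\Delta\slashed J|k\rangle\propto2uv\,J^0-u^2J_+-v^2J_-=2QG_M\,A(\xi).
\end{equation}
The matrices $1$, $i\sigma_x$ and $i\sigma_y$ are invariant under the tilde operation. Conjugating their coefficients therefore turns $A$ into $\tilde A$. The phase of $d$ is removed by a unitary acting on the photon, and (\ref{state}) follows.

The identities (\ref{gram}) follow from $\tilde A^\dagger A=\det A$ and $(\tilde A\chi)^c=A\chi^c$, where $\chi^c=(-\chi_2^*,\chi_1^*)$.

\section{The amplitude near the radiation zero}

The expansion below is of the type familiar from low-energy Compton scattering \cite{Low}. In the rest frame of the incoming lepton, let
\begin{equation}
\begin{gathered}
q=\nu(1,0,0,1),\qquad U=\frac{p+p'}{2E}=\gamma(1,\vec\beta),\qquad\vec\beta=(\sin\alpha,0,\beta_z),\quad\beta_z>0,\\
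K=-\Delta,\qquad\vec K=K^0\vec\beta+\vec\kappa,\qquad\vec\kappa=\kappa\,(Q\tilde c_1,Q\tilde c_2,1),\quad\kappa>0 .
\end{gathered}
\end{equation}
The conditions $K\cdot U=0$, $K^2=-Q^2$ and $k'^2=m^2$ give
\begin{equation}
K^0=\gamma^2\vec\beta\cdot\vec\kappa,\qquad Q^2=\vec\kappa^2+\frac{(K^0)^2}{\gamma^2},\qquad\nu=\frac{2mK^0-Q^2}{2(m+K^0-K_z)} .
\end{equation}
The relation $s=m^2+m_p^2+2mE\gamma+mK^0$ fixes $\gamma$ by the implicit function theorem. For small $Q$ we obtain physical momenta that depend smoothly on $(Q,\alpha,\tilde c_1,\tilde c_2)$, with
\begin{equation}
\gamma\beta=\frac{k_{\rm lab}}m+{\cal O}(Q),\qquad\gamma\kappa=\frac Q{\cos\alpha}+{\cal O}(Q^2),\qquad\nu=K^0+{\cal O}(Q^2)=\gamma^2\beta_z\kappa+{\cal O}(Q^2).
\end{equation}

Take real polarizations $\epsilon=(0,\epsilon_1,\epsilon_2,0)$, so that $k\cdot\epsilon=0$. Define
\begin{equation}
\zeta=\frac{K\cdot q}{k\cdot q},\qquad N=(K\cdot\epsilon)J+(q\cdot J)\epsilon-(\epsilon\cdot J)q .
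\end{equation}
Using $\slashed\epsilon\slashed q\slashed J+\slashed J\slashed q\slashed\epsilon=2(q\cdot J)\slashed\epsilon-2(\epsilon\cdot J)\slashed q$, we rewrite (\ref{amp}) exactly as
\begin{equation}
{\cal M}=\frac1{m\nu}\,\bar u'\left[\slashed N-\frac\zeta{1+\zeta}\left(K\cdot\epsilon\,\slashed J+\frac12\slashed\epsilon\slashed q\slashed J\right)\right]u .
\end{equation}
Let $\vec P=\vec K-\vec q$. To the order needed, $m\zeta=-P_z$ and, between Pauli spinors,
\begin{equation}
\bar u'\slashed Nu=2mN^0-(\vec\sigma\cdot\vec P)(\vec\sigma\cdot\vec N),\qquad
\bar u'\slashed\epsilon\slashed q\slashed Ju=-2m\,(\vec\sigma\cdot\vec\epsilon)\,\vec\sigma\cdot(J^0\vec q-\nu\vec J).
\end{equation}
Hence
\begin{equation}
{\cal M}=\frac{2N^0}\nu-\frac i{m\nu}\,\vec\sigma^\ell\cdot\left[\vec P\times\vec N+P_z\,\vec\epsilon\times(J^0\vec q-\nu\vec J)\right]+\dots
\label{exp}
\end{equation}
The dots stand for terms of order $Q$ that are independent of the lepton spin and linear in $J$ with real coefficients, and for terms of order $Q^2$.

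By (\ref{J}), the current is $J=2m_pG_EU+iQG_M(\sigma^p_yT_1+\sigma^p_xT_2)$, where $T_{1,2}$ are orthonormal and orthogonal to $U$ and $K$. Up to signs and corrections of order $Q$, they are $T_1=(\tan\alpha,\sec\alpha,0,0)$ and $T_2=(0,0,1,0)$. There are three contributions of order $Q$.

{\it Dipole term.} For $J=U$,
\begin{equation}
N^0=\gamma\left[-\kappa Q(\tilde c_1\epsilon_1+\tilde c_2\epsilon_2)+(\nu-K^0)\vec\beta\cdot\vec\epsilon\,\right]={\cal O}(Q^2).
\end{equation}
The spin-independent part of ${\cal M}$ is therefore real and of order $Q$. We write it as $2\mu_pQ\sum_jc_j\epsilon_j$. The other spin-independent terms in (\ref{exp}) do not involve $\tilde c$ at this order. So $c$ is an invertible affine function of $\tilde c$.

{\it Proton spin term.} At leading order, $N^0=\nu\epsilon_1\cos\alpha$ for $J=T_1$ and $N^0=\nu\epsilon_2$ for $J=T_2$. This gives
\begin{equation}
2i\mu_pQ\left(\cos\alpha\,\epsilon_1\sigma^p_y+\epsilon_2\sigma^p_x\right).
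\end{equation}

{\it Lepton spin term.} For $J=U$ and $\vec r=\hat z-\vec\beta$, we have at leading order
\begin{equation}
\vec N=\gamma\nu\left[(\vec\beta\cdot\vec\epsilon)\,\vec r+r_z\vec\epsilon\,\right],\qquad\vec P=\kappa\hat z-\nu\vec r,\qquad J^0\vec q-\nu\vec J=\gamma\nu\vec r .
\end{equation}
The terms proportional to $\nu^2$ cancel in the bracket of (\ref{exp}), which becomes
\begin{equation}
\gamma\nu\kappa\left[(\vec\beta\cdot\vec\epsilon)\,\hat z\times\vec r+r_z\,\hat z\times\vec\epsilon+\vec\epsilon\times\vec r\,\right]=-\gamma\nu\kappa\sin\alpha\,(\sin\alpha\,\epsilon_1\hat y-\epsilon_2\hat z).
\end{equation}
Restoring the factor $2m_p$ gives
\begin{equation}
2iQ\,\frac{m_p}m\tan\alpha\left(\sin\alpha\,\epsilon_1\sigma^\ell_y-\epsilon_2\sigma^\ell_z\right).
\end{equation}

For each fermion, the two Pauli matrices that appear refer to orthogonal axes. A fixed spin rotation maps them, together with their signs, to $\sigma_1$ and $\sigma_2$. The sum of the three terms is then (\ref{limit}). The remainder is uniform for $(\alpha,c)$ in compact subsets of the allowed range.

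\section{Rank of the GHZ and W conditions}

{\it GHZ state.} Tilt each spin out of the $(2,3)$ plane by a small angle $d$. To first order in $d$,
\begin{equation}
(n_1,n_2)=(d,\sin\theta),\qquad(e_1,e_2)=(1,\ i\cos\theta-d\sin\theta).
\label{frame}
\end{equation}
The two equations ${\rm Re}\,X=0$ are $c_1=c_2=0$, and $c$ appears nowhere else. The equations ${\rm Im}\,X_1=0$ and ${\rm Im}\langle Y,Z\rangle=0$ hold identically at $d_p=d_\ell=0$. At the solution (\ref{solG}) they linearize to
\begin{equation}
h_1d_p+l_1d_\ell=0,\qquad S(h_1d_p-l_1d_\ell)=0,
\end{equation}
with determinant $-2Sh_1l_1\neq0$. At $d_p=d_\ell=0$ the remaining three functions are
\begin{equation}
\begin{gathered}
E_1=h_2\sin\theta_p+l_2\sin\theta_\ell,\qquad E_2=h_1l_1+h_2l_2\cos\theta_p\cos\theta_\ell,\\
E_3=|Y|^2-|Z|^2=|h|^2-|l|^2-E_1\,(h_2\sin\theta_p-l_2\sin\theta_\ell).
\end{gathered}
\end{equation}
The derivative of $|h|^2-|l|^2$ with respect to $\alpha$ is negative, and
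\begin{equation}
\det\frac{\partial(E_1,E_2)}{\partial(\theta_p,\theta_\ell)}=\det\begin{pmatrix}l_1&-h_1\\Sh_1&Sl_1\end{pmatrix}=S(h_1^2+l_1^2)\neq0 .
\end{equation}
The rank is therefore seven.

{\it W state.} Use (\ref{frame}) with the two components exchanged, which corresponds to a proper rotation of the spin. On the subfamily $d_p=d_\ell=c_1=0$, the first components of $X,Y,Z$ are imaginary and the second are real. Thus ${\rm Re}\,(Y\wedge Z)$ and ${\rm Im}\langle X,Y\rangle$ vanish identically there. Near (\ref{solW}), the other four conditions reduce to
\begin{equation}
l_2=h_2,\qquad h_1\cos\theta_p=l_1\cos\theta_\ell,\qquad h_1\sin\theta_p+l_1\sin\theta_\ell=h_2,\qquad c_2=-h_1\cos\theta_p .
\end{equation}
The first fixes $\alpha$ and the last fixes $c_2$, both with nonzero derivative. The Jacobian of the middle two with respect to $(\theta_p,\theta_\ell)$ is $-C\neq0$.

For the two remaining conditions, $\partial\,{\rm Re}(Y\wedge Z)/\partial d_p=-\cos^2\alpha$ and $|\partial\,{\rm Im}\langle X,Y\rangle/\partial c_1|=C$, while $Y\wedge Z$ is independent of $c_1$. The rank is therefore six.

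\section{Polarizations for the massless GHZ states}

On the kinematics (\ref{ghzkin}), dropping a common factor and choosing the phase of $\xi'$,
\begin{equation}
A=\begin{pmatrix}g&-e^{-\eta}\\e^\eta&g\end{pmatrix},\qquad B=\begin{pmatrix}g&e^{-\eta'}\\-e^{\eta'}&g\end{pmatrix},\qquad\det A=\det B>0,\qquad{\rm tr}\,B^TA=0 .
\end{equation}

{\it Necessity.} Compare (\ref{gram}) with (\ref{rho}), and let $n_\pm=n_x\pm in_y$. Both $n_+n'_+$ and $n_+n'_-$ are positive, so $n_+$ is real. Hence $\langle\psi_{-+},\psi_{++}\rangle\propto n_-n_z'$ is real, and so is $\chi^\dagger B^TA\chi$. The real matrix $B^TA$ is traceless with positive determinant, so it is not symmetric. It follows that $\chi^\dagger\sigma_y\chi=0$, that is, $\chi=(\cos\vartheta,\sin\vartheta)$ up to a phase.

The diagonal entries of (\ref{rho}) require
\begin{equation}
|\psi_{++}|=|\psi_{--}|,\qquad|\psi_{+-}|=|\psi_{-+}| .
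\label{norms}
\end{equation}
The first equation fixes $|a/b|$ as in (\ref{ghzpol}). Given this, the second is equivalent to $|A\chi||B\chi|=|A\chi^c||B\chi^c|$. Tracelessness gives $A\chi\cdot B\chi=-A\chi^c\cdot B\chi^c$, so the condition becomes $|A\chi\wedge B\chi|=|A\chi^c\wedge B\chi^c|$. Now
\begin{equation}
A\chi\wedge B\chi=-2\cosh\delta\left(g\cosh\Sigma+g\sinh\Sigma\cos2\vartheta+\sinh\delta\sin2\vartheta\right).
\end{equation}
Replacing $\chi$ by $\chi^c$ reverses the last two terms. Their sum must therefore vanish, which is (\ref{ghzpol}).

{\it Sufficiency.} Assume (\ref{ghzpol}). Then (\ref{norms}) holds, and the two scalar products above are opposite while the two wedge products are equal. Regard each real vector $\psi_{h\lambda}$ as a complex number $z_{h\lambda}=|\psi_{h\lambda}|e^{i\theta_{h\lambda}}$. The statement about the products reads $z_{--}^*z_{+-}=-z_{++}z_{-+}^*$, so
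\begin{equation}
\theta_{++}+\theta_{--}=\theta_{+-}+\theta_{-+}+\pi\pmod{2\pi}.
\end{equation}
Together with (\ref{norms}), this makes the lepton and photon density matrices diagonal with equal entries. The traceless part of the proton density matrix is measured by
\begin{equation}
\sum_{h\lambda}z_{h\lambda}^2=2e^{i(\theta_{++}+\theta_{--})}\left(\psi_{++}\cdot\psi_{--}-\psi_{+-}\cdot\psi_{-+}\right).
\end{equation}
This vanishes by (\ref{gram}), since $\det A=\det B$. All three qubits are maximally mixed, so the state is a GHZ state.

\section{The curve of W states}

Let $x=\sin^22\theta$ with $0<\theta<\pi/4$, and abbreviate $\mathsf c=\cos\theta$, $\mathsf s=\sin\theta$. Suppose for the moment that in (\ref{state}) we could take $(a,b)=(\mathsf c^2,\mathsf s^2)$, $\chi=(1,0)$ and
\begin{equation}
A_0=\begin{pmatrix}-1/\mathsf c^2&-\mathsf c/\mathsf s\\\mathsf s/\mathsf c&1/\mathsf s^2\end{pmatrix},\qquad B_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
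\end{equation}
The final state would be
\begin{equation}
\big(\ket{--}-\ket{++}\big)\ket{\uparrow}+\ket{\mathsf u\,\mathsf v}\ket{\downarrow}
=\ket{\mathsf u^c\,\mathsf v\uparrow}+\ket{\mathsf u\,\mathsf v^c\uparrow}+\ket{\mathsf u\,\mathsf v\downarrow},\qquad\mathsf u=(\mathsf c,\mathsf s),\quad\mathsf v=(\mathsf s,\mathsf c),
\end{equation}
which is the W state. The tilde operation fixes SU(2) matrices. It thus suffices to find $L,L'\in{\rm SU}(2)$ such that $LA_0L'^\dagger$ and $LB_0L'^\dagger$ have the form (\ref{A}), and then to take $\chi=L'(1,0)^T$.

Identify a matrix $M=M_0-i\vec M\cdot\vec\sigma$ with a vector in $\mathbb C^4$. Then $\det M=M\cdot M$, the tilde is complex conjugation, and $(L,L')$ acts as an arbitrary element of SO(4). We have
\begin{equation}
A(\xi)=\Big(guv,\ \tfrac i2(u^2-v^2),\ \tfrac12(u^2+v^2),\ 0\Big).
\end{equation}
These are exactly the vectors with $M_3=0$ that are null for the bilinear form
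\begin{equation}
G(M,M')=M\cdot M'-(f\cdot M)(f\cdot M'),\qquad f=\sqrt{1+g^{-2}}\,(1,0,0,0).
\end{equation}
So we need a real three-dimensional subspace containing the real and imaginary parts of $A_0$ and $B_0$, and a vector $f$ in it, with $|f|^2=1+g^{-2}$, for which $A_0$ and $B_0$ are null.

Use the orthonormal basis consisting of the 0 axis, the 2 axis and the direction of ${\rm Im}\,A_0$. In this basis
\begin{equation}
A_0=\frac1x\left(2\sqrt{1-x},\ \sqrt x,\ i\sqrt{4+x-x^2}\right),\qquad B_0=(0,1,0),
\end{equation}
and we choose
\begin{equation}
f=\left(-\frac{\sqrt x}{2\sqrt{1-x}},\ 1,\ \sqrt{\frac{x(4-x)}{4+x-x^2}}\right).
\end{equation}
Then $(f\cdot B_0)^2=1=\det B_0$ and $(f\cdot A_0)^2=1-4/x=\det A_0$, as required. The condition on $|f|^2$ is the first equation of (\ref{gx}). The desired rotation $(L,L')$ maps $f$ onto the 0 axis and the subspace onto $M_3=0$.

The momenta follow from the identities
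\begin{equation}
k_z^2=2G(A,\tilde A),\qquad k\cdot k'=4|G(A,B)|,\qquad k_T^2=\frac{4|\det A|}{1+g^2},
\end{equation}
and their analogs for $k'$. Up to a common scale, they give
\begin{equation}
k_z^2=\frac{4(4-3x)}{x^2},\quad k_z'=0,\quad k\cdot k'=4\sqrt{\frac{5-x}x},\quad k_T^2=\frac{4(4-x)}{x(1+g^2)},\quad k_T'^2=\frac4{1+g^2}.
\end{equation}
We may take $k_z>0$, since the exchange $u\leftrightarrow v$ is an SO(4) rotation. The scale is fixed by $q^2=0$, which reads $Q^2-2Qk_z+2k\cdot k'=0$. This yields (\ref{wkin}). The configuration is physical and nonsingular, because $k^0>k_T>k_T'=k'^0$, $2k\cdot q=Q^2$ and $k'\cdot q=k\cdot k'>0$.

Both $g^{-2}$ and $\varrho$ increase from zero as functions of $x$. At $x=0.64$ one has $\varrho>1$ and $g^{-2}<1$. Hence $\varrho$ reaches 1, and the two branches meet, before $g$ has fallen to 1. As $Q\to0$, we have $x\propto Q^2$ and $\varrho\propto Q^3$. On the upper branch $k_z\simeq Q/2$, so $s\to m_p^2$. On the lower branch $k_z\simeq2Q/\varrho$, so $s\to\infty$. By continuity the curve passes through every energy, which completes the proof of (iii).

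\end{document}
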